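# The weighted cone transform without transversality: a necessary and sufficient condition for stable recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that the weighted cone transform in $\mathbb R^3$ stably determines a singularity when its conormal plane meets the vertex set transversally. We remove transversality and obtain a necessary and sufficient condition, with the same Sobolev exponent, for all smooth nonvanishing weights. For a connected vertex set $S\subset\mathbb R^n$, $n\ge3$, the stability estimate holds in a region exactly when that region lies in the convex hull of $S$. The compact remainder in the estimate can be dropped for an open dense set of weights. We also construct smooth positive weights for which it cannot be dropped.

## 1. Introduction

### 1.1 Setting

Let $n\ge3$. Let $S\subset\mathbb R^n$ be a smooth embedded submanifold without boundary, not necessarily closed, of dimension $1\le d\le n-1$. Throughout we assume that **$d\le2$ or $S$ is connected**. This is no restriction when $n=3$.

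Let $M\subset\mathbb R^n\setminus S$ be open, let $J\subset(0,\pi/2)$ be a nonempty open interval, and put $\mathcal M=S\times\mathbb S^{n-1}\times J$. For $y=(u,\beta,\phi)\in\mathcal M$ write
$$r=|z-u|,\qquad \omega=(z-u)/r,\qquad \mathcal C(y)=\{z:\angle(\beta,\omega)=\phi\}.$$
For a complex weight $\kappa\in C^\infty(\mathcal M\times M)$, the cone transform is
$$I_\kappa f(y)=\int_{\mathcal C(y)}\kappa(y,z)f(z)\,dA(z)=\int\kappa(y,z)\,\delta\big(\angle(\beta,\omega)-\phi\big)f(z)\,\frac{dz}{r}.$$
It maps $\mathcal E'(M)$ to $\mathcal D'(\mathcal M)$. Weights carry the topology of locally uniform convergence of all derivatives. We write $H^s_K$ for the elements of $H^s(\mathbb R^n)$ supported in $K$, and we always put
$$\sigma=s+\tfrac{n-1}{2}.$$

### 1.2 Previous results

Zhang [12] treats $n=3$. He calls $(z,\zeta)$ *accessible* if the plane through $z$ normal to $\zeta$ meets $S$ transversally. He proves that such a singularity is recoverable from the data near one conormal cone $y$ with $\kappa(y,z)\ne0$. If every covector is accessible (*Tuy's condition*) and the weight is correspondingly nonzero, he obtains
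$$C_1\|f\|_{H^s}-C_2\|f\|_{H^q}\le\|I_\kappa f\|_{H^{s+1}}\le C_3\|f\|_{H^s}.\tag{1}$$
He also treats vertex curves, and he suggests that injectivity might hold for analytic $S$ and $\kappa$. To my knowledge these are still the best recovery results for general smooth weights.

More is known for special weights. Kuchment and Terzioglu [7] invert the transform with power weights, using all opening angles, when every hyperplane through the object contains a vertex. Terzioglu [9] analyses the normal operator for unrestricted vertices. For the related unweighted cone-beam transform, Finch [2] proved Sobolev estimates for a class of source curves and their failure outside that class. Recent work characterizes the range for power weights [10] and treats discontinuous attenuation [11].

The general recovery theory for Radon transforms, including the analytic theory of Mazzucchelli, Salo and Tzou [8], assumes the Bolker condition. Here that condition is exactly transversality. To see this, for $z\in\mathcal C(y)$ write $\omega=\cos\phi\,\beta+\sin\phi\,e$ and $\beta=\cos\phi\,\omega+\sin\phi\,\nu$. Then $\nu$ is the unit normal of the cone at $z$. The data covectors that the canonical relation associates with $z$ are
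$$(\hat u,\hat\beta,\hat\phi)=\mu\,\big(r^{-1}\nu|_{T_uS},\,-e,\,-1\big),\qquad\mu\ne0.\tag{2}$$
Such a covector determines $\mu,e,\omega,\nu$ smoothly. If $\nu|_{T_uS}\ne0$, it also determines $r$ smoothly, so the Bolker condition holds. Otherwise all points of a generator give the same data covector.

### 1.3 New results

**Definition.** A hyperplane $H$ is *stably met* if some compact set $S_0\subset S$ meets every hyperplane in a neighbourhood of $H$.

If a path in $S$ joins the two open sides of $H$, then $H$ is stably met. This includes every transversal intersection. If $S$ lies in one closed side of $H$, then $H$ is not stably met. Hence **for connected $S$, a hyperplane is stably met exactly when $S$ has points strictly on both sides of it.**

For $K\subset M$ compact and $\mathcal U\subset\mathcal M$ open, consider the following condition.

> **(N)** For all $u\in S\cap H$ and $z\in K\cap H$, some cone $y\in\mathcal U$ with vertex $u$ is tangent to $H$ at $z$ and has $\kappa(y,z)\neq0$.

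The tangent cones are those with $\beta=\cos\phi\,\omega\pm\sin\phi\,\theta_0$, where $\theta_0$ is a unit normal of $H$. So (N) is automatic if $\mathcal U=\mathcal M$ and $\kappa$ has no zeros.

**Theorem 1 (singularities).** Let $H$ be a hyperplane and $s\in\mathbb R$.

(a) Suppose that $H$ is stably met and (N) holds. If $f\in\mathcal E'(K)$ and $I_\kappa f\in H^\sigma_{\rm loc}(\mathcal U)$, then $f$ is microlocally $H^s$ at every covector conormal to $H$.

(b) Suppose that $H$ is not stably met. Let $\kappa$ be any weight and let $(z_0,\theta_0)$ be conormal to $H$, with $z_0\in M$. Then some $f$, supported arbitrarily close to $z_0$, has $I_\kappa f\in C^\infty(\mathcal M)$ but is not microlocally $H^s$ at $(z_0,\theta_0)$.

**Theorem 2 (stability).** Let $K\subset M$ be compact and $q<s$.

(a) Suppose that every hyperplane meeting $K$ is stably met and satisfies (N). Then there are $\rho\in C_c^\infty(\mathcal U)$ and $C$ such that
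$$\|f\|_{H^s}\le C\big(\|\rho I_\kappa f\|_{H^\sigma}+\|f\|_{H^q}\big),\qquad f\in H^q_K.\tag{3}$$
The same $\rho$ and $C$ work for all weights near $\kappa$.

(b) Conversely, if (3) holds for some $\kappa,\rho,C$, then every hyperplane meeting the interior of $K$ is stably met.

In particular, if $S$ is connected and $\kappa$ has no zeros, then (3) holds for every compact $K\subset M$ **if and only if $M\subset\operatorname{conv}S$**. This follows from (a), (b) and the separation theorem for convex sets.

**Theorem 3 (removing the remainder).** Suppose that every hyperplane meeting the compact set $K\subset M$ is stably met. Let $\mathcal N$ be the set of weights without zeros, or the set of positive weights. Let $\mathcal G\subset\mathcal N$ consist of the weights for which $I_\kappa$ is injective on $\mathcal E'(K)$.

(a) For $\kappa\in\mathcal N$, the kernel of $I_\kappa$ in $\mathcal E'(K)$ is a finite-dimensional space of smooth functions.

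(b) The set $\mathcal G$ is open and dense in $\mathcal N$. For $\kappa\in\mathcal G$ and $s\in\mathbb R$ there are $\rho\in C_c^\infty(\mathcal M)$ and $C$, locally uniform in $\kappa$, such that
$$\|f\|_{H^s}\le C\|\rho I_\kappa f\|_{H^\sigma},\qquad f\in H^s_K.\tag{4}$$

(c) If $S$ and $\kappa\in\mathcal N$ are real analytic, then $\kappa\in\mathcal G$.

**Theorem 4 (the remainder is sometimes necessary).** For any $S$, any $J$ and any ball in $M$, there is a smooth positive weight $\kappa$ such that $I_\kappa$ annihilates a nonzero smooth function supported in that ball. The dimension of the kernel can be made to exceed any given number.

The following examples in $\mathbb R^3$ lie outside the previous theory for general weights.

- **The helix** $S=\{(\cos t,\sin t,t)\}$, with $M=\{z_1^2+z_2^2<1\}$. The function $z_3-t_0+z_1\sin t_0-z_2\cos t_0$ restricts to $t-t_0-\sin(t-t_0)$ on $S$. Its zero plane therefore meets $S$ only once, tangentially. By the intermediate value theorem in $t_0$, every point lies on such a plane. So Tuy's condition fails at *every point* of $M$, while (3) holds on every compact subset.
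- **The surface** $z_3=z_1^3$. It meets the plane $z_3=0$ only tangentially, but its convex hull is $\mathbb R^3$.
- **Four small spheres**, two touching the plane $z_3=0$ from above at $\pm e_1$ and two touching it from below at $\pm e_2$. No component crosses this plane, yet it is stably met. Indeed, an affine function close to $z_3$ with no zero on the spheres would be positive at $\pm e_1$ and negative at $\pm e_2$, which is impossible.

At accessible covectors Zhang's theorem uses fewer cones than Theorem 1(a). The new content of Theorem 1(a) is at the inaccessible covectors. We make no claim about the upper bound in (1), and our constants are not explicit. Theorem 3(c) is a short application of [8].

### 1.4 Method

We first convert cone data into averaged hyperplane integrals. This is an asymptotic version of the cone-to-plane identities used for special weights, as in [7]. These integrals are perturbed samples of an entire function on the space of affine functions. We show that, at high frequency, a single limiting vertex supplies a whole open set of samples. Analytic continuation and compactness then give a local inequality, which we integrate. The argument is in the spirit of the Logvinenko–Sereda sampling theorem and Ehrling's lemma. It does not use the normal operator.

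We identify $\ell=(\xi,p)\in\mathbb R^{n+1}$ with the affine function $\ell(z)=\xi\cdot z+p$. In Sections 2–4 we fix $q<s$, a stably met hyperplane $H=\{\ell_0=0\}$ with $\ell_0=(\theta_0,p_0)$ and $|\theta_0|=1$, and $K,\mathcal U,\kappa$ satisfying (N).

## 2. The substitute for transversality

**Lemma 1.** There is a compact set $S_1\subset S$ with the following property. Let $\ell_k=(\xi_k,p_k)$ satisfy $\lambda_k:=|\xi_k|\to\infty$ and $\ell_k/\lambda_k\to\ell_0$. Let $F_k\ge0$ be Borel functions on $S\times\mathbb R$ that converge locally uniformly to a continuous function $F$. Suppose that
$$\lambda_k\int_SF_k(u,\ell_k(u))\,du\to0.\tag{5}$$
Then there is $u_*\in S_1\cap H$ such that $F(u_*,\cdot)$ vanishes on a half-line.

*Proof.* Assume first that $d\le2$, and let $S_1$ be the set $S_0$ in the definition.

*Step 1: choice of the vertex.* Along any subsequence, the set $A$ of points $x\in\mathbb R^n$ at which $\ell_k(x)$ is bounded is an affine subspace, possibly empty. Pass to a subsequence that maximizes its dimension. Then $|\ell_k(x)|\to\infty$ for every $x\notin A$. Also, the $\ell_k$ are uniformly bounded on bounded subsets of $A$. Choose $t_0$ with $|\ell_k|<t_0$ on $A\cap S_0$ for all $k$.

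The hyperplanes $\{\ell_k=t_0\}$ converge to $H$. For large $k$ they therefore contain points $u_k\in S_0$, and necessarily $u_k\notin A$. After passing to a subsequence, $u_k\to u_*\in S_0\cap H$.

Let $U_j$ be a decreasing basis of connected neighbourhoods of $u_*$ in $S$. Each $U_j$ contains a point $x_j\notin A$, namely one of the $u_k$. After taking a diagonal subsequence in $k$ and discarding some $j$, all the sequences $(\ell_k(x_j))_k$ tend to the same one of $\pm\infty$. Let $L$ be the open half-line from $t_0$ to that infinity. The intermediate value theorem gives
$$t\in\ell_k(U_j)\quad\text{for each }t\in L,\text{ each }j,\text{ and all large }k.\tag{6}$$

*Step 2: a sublevel bound.* Let $g$ be a real function on a ball of fixed radius about $0\in\mathbb R^d$, with $g(0)=0$ and $\|g\|_{C^2}\le B$. We claim that
$$|\{|g|\le\varepsilon\}|\ge c'\varepsilon\qquad(0<\varepsilon\le1),\tag{7}$$
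where $c'>0$ depends only on $B$ and the radius. For $d=1$ this follows from the Lipschitz bound.

For $d=2$, rotate so that $\nabla g(0)=\mu e_1$ with $\mu\ge0$. Let $c>0$ be small in terms of $B$ and the radius. If $\mu\le\sqrt\varepsilon$, then $|g|\le\varepsilon$ on the disc of radius $c\sqrt\varepsilon$.

If $\mu>\sqrt\varepsilon$, then on the square $|x_1|,|x_2|\le2c\mu$ we have
$$\mu/2\le\partial_1g\le2\mu,\qquad |g(0,x_2)|\le c\mu^2/2.$$
So each horizontal segment of the square contains a zero of $g$ with $|x_1|\le c\mu$. On that segment, $|g|\le\varepsilon$ within distance $c\varepsilon/\mu\le c\mu$ of the zero. Integrating in $x_2$ proves (7).

*Step 3: conclusion for $d\le2$.* Suppose that $F(u_*,t)>0$ for some $t\in L$. Then there are $\delta>0$ and a coordinate ball $U$ about $u_*$ such that $F_k\ge\delta$ on $U\times[t-\delta,t+\delta]$ for large $k$. The functions $g_k=(\ell_k-t)/\lambda_k$ are bounded in $C^2(U)$. By (6), for large $k$ each has a zero in the concentric ball of half the radius. Applying (7) with $\varepsilon=\delta/\lambda_k$ bounds the left side of (5) below by a positive constant. This is a contradiction.

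*Step 4: $d\ge3$.* Now $S$ is connected, so it contains a smooth embedded arc joining the two sides of $H$. Take a thin, relatively compact tube about a slight extension of this arc. It is foliated by arcs $\gamma_w$, $w\in B^{d-1}$, each of which joins the two sides. Let $S_1$ be the closure of the tube.

By (5), the functions $w\mapsto\lambda_k\int_{\gamma_w}F_k(u,\ell_k(u))$ tend to zero in $L^1$. Along a subsequence they tend to zero at some $w$. Apply the case $d=1$ to $\gamma_w$. ∎

## 3. From cones to hyperplanes

**Lemma 2.** There are $\rho\in C_c^\infty(\mathcal U)$ and vector-valued functions $a_{u,\xi}(z,\tau)$, for $u\in S$ and $|\xi|\ge1$, with the following properties. They are smooth in all variables and are supported in a fixed compact subset of $M\times(0,\infty)$. Put
$$Q(u,\xi)=\big|\langle f\otimes1,\,a_{u,\xi}\,e^{-i\tau\xi\cdot(z-u)}\rangle\big|^2,\qquad E(f)=\|\rho I_\kappa f\|_{H^\sigma}+\|f\|_{H^q}.$$

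(i) For $f\in H^q_K$,
$$\int_S\int_{|\xi|\ge1}|\xi|^{2s+1}Q(u,\xi)\,d\xi\,du\le CE(f)^2.$$

(ii) As $|\xi|\to\infty$ and $\xi/|\xi|\to\theta_0$, we have $a_{u,\xi}\to a_u$ in $C^\infty$, uniformly in $u$. For $u\in S_1\cap H$, the limit $a_u$ has no zero on $(K\cap H)\times[1,2]$.

(iii) If the construction is applied, with the same cutoffs, to weights $\kappa'$ near $\kappa$, then (i) holds uniformly. The convergence in (ii) persists, with the same limit, if also $\kappa'\to\kappa$.

*Proof.* Fix $u_0\in S_1\cap H$ and $z_0\in K\cap H$. It suffices to construct a scalar amplitude whose limit is nonzero on $\{z_0\}\times[1,2]$ at $u=u_0$. By continuity and compactness, finitely many such amplitudes form the required vector. We then take $\rho=1$ on the supports of their data cutoffs.

Let $y_0=(u_0,\beta_0,\phi_0)$ be given by (N). We treat the case $\beta_0=\cos\phi_0\,\omega_0+\sin\phi_0\,\theta_0$. For the other sign, replace $\theta$ by $-\theta$ in the definition of $\alpha$ below, and replace $i$ by $-i$ in (8).

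Write $\theta=\xi/|\xi|$ and $\alpha=\angle(\theta,\beta)$. At $(\theta_0,y_0)$ we have $\alpha+\phi=\pi/2$. Choose nonnegative cutoffs $\rho_0\in C_c^\infty(\mathcal U)$ and $\rho_1\in C^\infty(\mathbb S^{n-1})$, equal to $1$ near $y_0$ and $\theta_0$ respectively. Take their supports so small that:

- $\alpha>0$ and $\alpha+\phi<\pi$ on them;
- $\operatorname{supp}\rho_0$ lies in a product chart, and $\operatorname{Re}\big(\kappa(y,z_0)/\kappa(y_0,z_0)\big)>0$ on it.

Let $\chi_1\in C_c^\infty(0,\infty)$ equal $1$ on $[r_0,2r_0]$, where $r_0=|z_0-u_0|$. Define
$$V(u,\xi)=\rho_1(\theta)\iiint e^{-it|\xi|\cos(\alpha+\phi)}\chi_1(t)\,(\rho_0I_\kappa f)(u,\beta,\phi)\,dt\,d\beta\,d\phi.\tag{8}$$

*The amplitude.* Integrating out $\phi$ gives $V=\int\chi_1(t)\langle f,r^{-1}W(t|\xi|)\rangle\,dt$, where
$$W(\lambda)=\rho_1(\theta)\int_{\mathbb S^{n-1}}e^{-i\lambda\cos(\angle(\theta,\beta)+\angle(\beta,\omega))}\,(\rho_0\kappa)\big(u,\beta,\angle(\beta,\omega),z\big)\,d\beta.$$
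On the support, $\sin(\alpha+\phi)\ne0$. So the phase is stationary exactly when the unit gradients of the two distance functions are opposite. Since $\alpha+\phi<\pi$, this means that $\beta$ lies on the minimizing geodesic from $\omega$ to $\theta$, and $\gamma:=\angle(\theta,\omega)=\alpha+\phi$. The part of the integral away from this set is $O(\lambda^{-\infty})$ with all derivatives.

Near this set, use polar coordinates about $\omega$:
$$\beta=\cos\phi\,\omega+\sin\phi\,\nu,\qquad\theta=\cos\gamma\,\omega+\sin\gamma\,\nu_0,$$
where $\nu,\nu_0$ are unit vectors in $\omega^\perp$. Then
$$\cos\alpha=\cos\phi\cos\gamma+\sin\phi\sin\gamma\;\nu\cdot\nu_0.$$
For fixed $\phi$, the phase $-\cos(\alpha+\phi)$ has its critical point at $\nu=\nu_0$. The critical value is $-\theta\cdot\omega$, which does not depend on $\phi$. The Hessian is $h\,\mathrm{Id}$, where $h=\sin\phi\sin^2\gamma/\sin(\gamma-\phi)>0$.

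Stationary phase in $\nu$ with parameters [5, §7.7], followed by integration in $\phi$, gives
$$W(\lambda)=\lambda^{-(n-2)/2}e^{-i\lambda\theta\cdot\omega}\,b(\lambda;u,\theta,z).$$
Here $b-b_0$ is a symbol of order $-1$ in $\lambda$, and
$$b_0(u,\theta,z)=(2\pi i)^{\frac{n-2}2}\rho_1(\theta)\int_{\phi<\gamma}(\rho_0\kappa)\big|_{\nu=\nu_0}\,h^{-\frac{n-2}2}\sin^{n-2}\phi\,d\phi.$$
The choice of $\rho_0$ gives $b_0(u_0,\theta_0,z_0)\ne0$.

Take $\psi\in C_c^\infty(M)$ equal to $1$ near $K$, and put
$$a_{u,\xi}(z,\tau)=\psi(z)\,\chi_1(\tau r)\,(\tau r)^{-(n-2)/2}\,b(\tau r|\xi|;u,\theta,z).$$
The required limit is obtained by replacing $b$ with $b_0(u,\theta_0,z)$. The substitution $t=\tau r$ shows that
$$Q=|\xi|^{n-2}|V|^2.\tag{9}$$

*The estimate.* Fix $(u,\phi)$ and put $x=t\beta\in\mathbb R^n$. The $(t,\beta)$ integral in (8) is $\int e^{-i\varphi(x,\xi)}G(x)\,dx$, where
$$G(t\beta)=t^{1-n}\chi_1(t)(\rho_0I_\kappa f)(u,\beta,\phi),\qquad\varphi(x,\xi)=|x||\xi|\cos(\angle(x,\xi)+\phi).$$
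If $\xi=|\xi|(\cos\alpha\,\beta+\sin\alpha\,e')$ with $e'\perp\beta$, then
$$\nabla_x\varphi=|\xi|\big(\cos(\alpha+\phi)\,\beta+\sin(\alpha+\phi)\,e'\big).$$
Thus $\xi\mapsto\nabla_x\varphi$ is a diffeomorphism onto its image on the region $0<\alpha<\pi-\phi$. Hence $\det\varphi_{x\xi}\neq0$.

An order zero Fourier integral operator with such a phase, and with amplitude compactly supported in $x$, is bounded on every $H^\sigma$ [6, §25.3]. Applying this uniformly in $\phi$, we get
$$\int_S\int_{|\xi|\ge1}|\xi|^{2\sigma}|V|^2\,d\xi\,du\le C\iint\|(\rho_0I_\kappa f)(u,\cdot,\phi)\|^2_{H^\sigma(\mathbb S^{n-1})}\,du\,d\phi.\tag{10}$$

In the product chart, the right side is comparable to $\int\langle\hat\beta\rangle^{2\sigma}|\widehat{\rho_0I_\kappa f}(\hat y)|^2d\hat y$, where $\hat y=(\hat u,\hat\beta,\hat\phi)$. The region $|\hat\beta|\ge c|\hat y|$ contributes at most $C\|\rho_0I_\kappa f\|_{H^\sigma}^2$.

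For the remaining region, note that $\widehat{\rho_0I_\kappa f}(\hat y)$ is $f$ applied to an integral in $(u,\beta)$ with phase $u\cdot\hat u+\beta\cdot\hat\beta+\angle(\beta,\omega)\hat\phi$. Since $\partial_\beta\angle(\beta,\omega)\ne0$, the gradient of this phase has size at least $c|\hat y|$ when $|\hat\beta|\le c|\hat y|$ and $c$ is small. The Fourier transform is therefore $O(\langle\hat y\rangle^{-\infty})\|f\|_{H^q}$ there.

So (10) is at most $CE(f)^2$. Since $2\sigma=2s+1+(n-2)$, identity (9) gives (i).

Finally, $a_{u,\xi}$ is linear in $\kappa$, and each bound above involves only finitely many seminorms of $\kappa$. This gives (iii). ∎

## 4. Sufficiency

For $g\in C_c^\infty(0,\infty)$ put
$$\Phi_gf(\ell)=\langle f\otimes g,e^{-i\tau\ell(z)}\rangle=\int g(\tau)e^{-i\tau p}\hat f(\tau\xi)\,d\tau=\langle f,\hat g\circ\ell\rangle.$$
Fix $0\ne\chi\in C_c^\infty(1,2)$ and write $\Phi=\Phi_\chi$. Plancherel's theorem in $p$ gives, for every open cone $\Lambda\subset\mathbb R^n$ and every real exponent $s$,
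$$\int_{\Lambda\times\mathbb R}\langle\xi\rangle^{2s}|\Phi f|^2\,d\ell\asymp\int_\Lambda\langle\xi\rangle^{2s}|\hat f|^2\,d\xi.\tag{11}$$
Since $\hat\chi$ is a Schwartz function, we also have
$$\Phi f(\ell)=O(\langle\ell\rangle^{-\infty})\|f\|_{H^q}\quad\text{if }|\ell(z)|\ge c|\ell|\text{ on }\operatorname{supp}f.\tag{12}$$

Choose $\tilde\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$ and on the $\tau$-supports of the $a_{u,\xi}$. Put
$$v_\ell(z,\tau)=\tilde\chi(\tau)f(z)e^{-i\tau\ell(z)},$$
so that $\Phi f(\ell)=\langle v_\ell,\chi\rangle$. Fix an integer $N>|q|+(s-q)+(n+1)/2$. We will use the diffeomorphism $P(z,\tau)=(\tau z,\tau)$ of $\mathbb R^n\times(0,\infty)$. It satisfies $\tau\ell(z)=\ell\cdot P(z,\tau)$.

**Lemma 3.** For every $\varepsilon>0$ there are $R\ge2$ and an open cone $\Gamma\ni\ell_0$ such that
$$|\Phi f(\ell)|^2\le R|\xi|\int_{\{u\in S:\,|\ell(u)|\le R\}}\int_{|\eta|\le1}Q(u,\xi+\eta)\,d\eta\,du+\varepsilon\|v_\ell\|_{H^{-N}}^2\tag{13}$$
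for all $f\in H^q_K$ and all $\ell=(\xi,p)\in\Gamma$ with $|\xi|\ge R$. Here $Q$ may be formed from any weight in a suitable neighbourhood of $\kappa$.

*Proof.* Suppose not. Then (13) fails with $R=k$ for some $f_k$, $\ell_k$ and $\kappa_k$, where $\kappa_k\to\kappa$, $\lambda_k=|\xi_k|\to\infty$ and $\ell_k/\lambda_k\to\ell_0$. Let $v_k=\tilde\chi f_ke^{-i\tau\ell_k}$, and normalize so that $\langle v_k,\chi\rangle=1$.

Then $\|v_k\|^2_{H^{-N}}\le1/\varepsilon$. A subsequence converges weakly to some $v$ supported in $K\times\operatorname{supp}\tilde\chi$, and $\langle v,\chi\rangle=1$.

On $1<\tau<2$ we have $\ell_kv_k=i\partial_\tau v_k$. Dividing by $\lambda_k$ and passing to the limit gives $\ell_0v=0$ there. Hence
$$\operatorname{supp}v\cap\{1<\tau<2\}\subset(K\cap H)\times(1,2).\tag{14}$$

Define
$$F_k(u,t)=\mathbf 1_{|t|\le k}\int_{|\eta|\le1}\big|\langle v_k,\,a^{\kappa_k}_{u,\xi_k+\eta}\,e^{-i\tau(\eta\cdot(z-u)-t)}\rangle\big|^2d\eta.$$
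We have
$$(\xi_k+\eta)\cdot(z-u)=\ell_k(z)+\eta\cdot(z-u)-\ell_k(u).$$
So the double integral in (13) equals $\int_SF_k(u,\ell_k(u))\,du$, and the failure of (13) gives (5).

Weak convergence in $H^{-N}$ is uniform on compact subsets of $H^N$. By Lemma 2(ii) and (iii), $F_k$ therefore converges locally uniformly to the continuous function
$$F(u,t)=\int_{|\eta|\le1}\big|\langle a_uv,\,e^{-i\tau(\eta\cdot(z-u)-t)}\rangle\big|^2d\eta.$$
By Lemma 1, $F(u_*,\cdot)$ vanishes on a half-line for some $u_*\in S_1\cap H$.

It follows that $\ell'\mapsto\langle a_{u_*}v,e^{-i\tau\ell'(z)}\rangle$ vanishes on a nonempty open subset of $\mathbb R^{n+1}$. This function is the Fourier transform of the compactly supported distribution $P_*(a_{u_*}v)$, so it is entire. Thus $a_{u_*}v=0$. By (14) and Lemma 2(ii), $v=0$ on $1<\tau<2$. This contradicts $\langle v,\chi\rangle=1$. ∎

**Proposition 4.** There is an open cone $\Gamma'\ni\ell_0$ such that, for every $\psi\in C_c^\infty(\mathbb R^n)$,
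$$\int_{\Gamma'}\langle\xi\rangle^{2s}|\Phi(\psi f)|^2\,d\ell\le C_\psi E(f)^2,\qquad f\in H^q_K.$$
The estimate is uniform for weights near $\kappa$.

*Proof.* For an open cone $\Gamma\subset\mathbb R^{n+1}\setminus0$ and $T\ge1$, put
$$m(\ell)=\langle\xi\rangle^q\min\{T,\,1+\operatorname{dist}(\ell,\Gamma^c)\}^{s-q}.$$
The distance function is 1-Lipschitz and homogeneous. Hence
$$m(\ell)\le C\langle\ell'\rangle^{|q|+s-q}\,m(\ell+\ell'),\qquad m(t\ell)\le C_t\,m(\ell)\quad(t>0),\tag{15}$$
with constants independent of $\Gamma$ and $T$. We claim that
$$\int m^2\|v_\ell\|^2_{H^{-N}}\,d\ell\le C_0\int m^2|\Phi f|^2\,d\ell,\tag{16}$$
where **$C_0$ is independent of $\Gamma$, $T$ and $f$**.

The Fourier transform of $P_*v_\ell$ is $\Phi_{\tilde\chi}f(\ell+\cdot)$. Therefore
$$\|v_\ell\|^2_{H^{-N}}\asymp\int\langle\ell'\rangle^{-2N}|\Phi_{\tilde\chi}f(\ell+\ell')|^2d\ell'.$$
By (15) and the choice of $N$, the left side of (16) is at most $C\|m\Phi_{\tilde\chi}f\|_{L^2}^2$.

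Using a partition of unity, write $\tilde\chi(\tau)$ as a finite sum $\sum_jh_j(\tau)\chi(\tau/t_j)$ with $h_j\in C_c^\infty$ and $t_j>0$. We have $\Phi_{\chi(\cdot/t)}f(\ell)=t\,\Phi f(t\ell)$. Multiplication by $h_j$ acts as convolution in $p$ with a Schwartz function. By (15), both operations are bounded on $L^2(m^2d\ell)$, uniformly in $\Gamma$ and $T$. This proves (16).

Now take $\Gamma$ and $R$ from Lemma 3 with $\varepsilon=1/(2C_0)$. Shrink $\Gamma$ so that $|\ell|\le C|\xi|$ on it. Uniformly in $T$, we then have $m\le C|\xi|^s$ on $\Gamma_R=\Gamma\cap\{|\xi|\ge R\}$, and $m\le C\langle\xi\rangle^q$ off $\Gamma_R$.

Multiply (13) by $m^2$ and integrate over $\Gamma_R$. For fixed $u$ and $\xi$, the set $\{p:|\ell(u)|\le R\}$ has length $2R$. So Lemma 2(i) bounds the contribution of the first term by $CE(f)^2$. Use (16) for the second term, and use (11) with exponent $q$ off $\Gamma_R$. The result is
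$$\int m^2|\Phi f|^2\,d\ell\le CE(f)^2+\tfrac12\int m^2|\Phi f|^2\,d\ell.$$
The integral is finite, because $m\le T^{s-q}\langle\xi\rangle^q$. We may therefore absorb the last term.

By (16) again, $\int m^2\|v_\ell\|_{H^{-N}}^2d\ell\le CE(f)^2$ uniformly in $T$. Let $T\to\infty$. On a smaller cone $\Gamma'\ni\ell_0$, the limit of $m$ is at least $c\langle\xi\rangle^s$. Since
$$|\Phi(\psi f)(\ell)|=|\langle v_\ell,\psi\chi\rangle|\le C_\psi\|v_\ell\|_{H^{-N}},$$
the proposition follows. ∎

**Proof of Theorem 1(a).** Choose $q<s$ with $f\in H^q$. Then $E(f)<\infty$. Let $z_0\in H$.

The only nonzero $\ell$ with $\xi\in[0,\infty)\theta_0$ and $\ell(z_0)=0$ are the positive multiples of $\ell_0$. By compactness, there are a cutoff $\psi$ equal to $1$ near $z_0$ and an open cone $\Lambda\ni\theta_0$ such that $|\ell(z)|\ge c|\ell|$ for $z\in\operatorname{supp}\psi$ and $\ell\in(\Lambda\times\mathbb R)\setminus\Gamma'$.

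Proposition 4, (12) and (11) now give $\int_\Lambda\langle\xi\rangle^{2s}|\widehat{\psi f}|^2d\xi<\infty$. Replacing $\ell_0$ by $-\ell_0$ treats the opposite conormal. ∎

**Proof of Theorem 2(a).** The unit vectors $\ell\in\mathbb R^{n+1}$ that vanish somewhere on $K$ form a compact set. Cover it by finitely many cones from Proposition 4, and take $\psi=1$ near $K$. Outside these cones (12) applies. Then (11) gives (3), with $\rho=1$ on the supports of the finitely many data cutoffs. All bounds are uniform near $\kappa$. ∎

## 5. Necessity

Suppose that the hyperplane through $z_1\in M$ with unit normal $\theta$ misses a compact set $S_0\subset S$. Let $0\ne\psi\in C_c^\infty(M)$ be supported close to $z_1$, and put $f_\lambda=\psi e^{i\lambda\theta\cdot z}$.

For $z\in\operatorname{supp}\psi$ and $u\in S_0$ we have $|\theta\cdot\omega|\ge c>0$. Integration by parts along the generators of the cones gives
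$$\rho I_\kappa f_\lambda=O(\lambda^{-\infty})\quad\text{in }C^\infty\tag{17}$$
for every $\rho\in C_c^\infty(\mathcal M)$ whose support has all its vertices in $S_0$. On the other hand, $\|f_\lambda\|_{H^s}\asymp\lambda^s$ for every $s$.

**Proof of Theorem 2(b).** Let $S_0$ be the set of vertices of $\operatorname{supp}\rho$. By (3) and (17), every hyperplane meeting the interior of $K$ meets $S_0$. These hyperplanes form an open set, so each is stably met. ∎

**Proof of Theorem 1(b).** Let $B\subset M$ be a closed ball centred at $z_0$. Consider the Fréchet space
$$X=\{f\in H^{s-1}_B:I_\kappa f\in C^\infty(\mathcal M)\}.$$
Take cutoffs $\psi_j$, equal to $1$ near $z_0$, whose supports shrink to $z_0$. Take open cones $\Lambda_j$ shrinking to the ray of $\theta_0$. Put
$$p_j(f)=\|\langle\xi\rangle^s\widehat{\psi_jf}\|_{L^2(\Lambda_j)}\in[0,\infty].$$
The sets $\{p_j\le k\}$ are convex and balanced. They are closed in $X$ by Fatou's lemma.

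If the assertion were false, these sets would cover $X$. By Baire's theorem, one of them would be a neighbourhood of $0$. So for some $j,k,\rho,C$,
$$p_j(f)\le C\big(\|f\|_{H^{s-1}}+\|\rho I_\kappa f\|_{C^k}\big),\qquad f\in X.$$
Since $H$ is not stably met, there are $(z_1,\theta)$ arbitrarily close to $(z_0,\theta_0)$ whose hyperplane misses the vertices of $\operatorname{supp}\rho$. For the corresponding $f_\lambda$, the left side is comparable to $\lambda^s$. By (17), the right side is $O(\lambda^{s-1})$. This is a contradiction. ∎

## 6. Proof of Theorem 3

**(a)** Elements of the kernel are smooth by Theorem 1(a). By (3), the $H^1$ and $L^2$ norms are equivalent on the kernel. Rellich's theorem shows that it is finite-dimensional.

**(b)** For the estimate we use the standard compactness argument, as in [3]. Let $\kappa\in\mathcal G$, and suppose that (4) does not hold uniformly near $\kappa$ for any $\rho$ and $C$. Then there are $\kappa_k\to\kappa$ and $f_k\in H^s_K$ with $\|f_k\|_{H^s}=1$ and $I_{\kappa_k}f_k\to0$ in $H^\sigma_{\rm loc}$.

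A subsequence of $f_k$ converges in $H^{s-1}$ to an element of the kernel of $I_\kappa$, hence to $0$. This contradicts the uniform estimate (3) with $q=s-1$. So (4) holds uniformly near $\kappa$. Together with (a), this shows that $\mathcal G$ is open.

For density, let $\kappa\in\mathcal N$ and choose disjoint open intervals $J_1,J_2\subset J$. Let $Y$ be the space of $f\in\mathcal E'(K)$ with $I_\kappa f=0$ for $\phi\in J_1$. By (a) applied to $J_1$, it is a finite-dimensional space of smooth functions. If $Y=0$, we are done.

Otherwise choose a basis $f_i$ of $Y$ and points $z_j$ with $f_i(z_j)=\delta_{ij}$. Choose distinct cones $y_j$ through $z_j$ with angles in $J_2$. Put
$$\kappa'(y,z)=\sum_j\rho_j(y)w_j(z).$$
Here the $\rho_j\ge0$ are smooth, have compact support in $\{\phi\in J_2\}$, and satisfy $\rho_j(y_i)=\delta_{ij}$. The $w_j\ge0$ are smooth bumps near $z_j$ with $\int_{\mathcal C(y_j)}w_j\,dA=1$.

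If the bumps are narrow enough, the matrix $(I_{\kappa'}f_i(y_j))$ is close to the identity. So $\det(I_{\kappa+t\kappa'}f_i(y_j))$ is a nonzero polynomial in $t$. The kernel of $I_{\kappa+t\kappa'}$ lies in $Y$, because the weight is unchanged for $\phi\in J_1$. Hence $\kappa+t\kappa'\in\mathcal G$ for all small $t>0$.

**(c)** We use the following result [8, Theorem 1.3]. Let $\mathcal R$ be an analytic double fibration transform with nowhere vanishing weight. Suppose that $f\in\mathcal E'$ vanishes near $z_0$ on one side of a $C^2$ hypersurface with conormal $(z_0,\zeta_0)$. If the Bolker condition holds at a point $(y_0,\hat y_0;z_0,\zeta_0)$ of the canonical relation and $\mathcal Rf=0$ near $y_0$, then $f=0$ near $z_0$.

With vertices restricted to a coordinate ball of $S$, $I_\kappa$ is such a transform. Indeed, the analytic function $\angle(\beta,\omega)-\phi$ has nonzero differentials in both $y$ and $z$ on its zero set.

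Suppose that $I_\kappa f=0$ and $F=\operatorname{supp}f\ne\emptyset$. By (a), $F$ has interior points. A supporting hyperplane of $F$ is stably met, so there is $u_0\in S\setminus\operatorname{conv}F$. Fix $0\ne T\in T_{u_0}S$.

Choose $\theta_1$ with $\theta_1\cdot(z-u_0)>0$ on $F$ and $\theta_1\cdot T\ne0$. Choose $\theta_2\perp T$ with $\theta_2\cdot(z-u_0)<0$ somewhere on $F$. For some $t>0$, the vector $\zeta_0=\theta_1+t\theta_2$ satisfies $\min_F\zeta_0\cdot(z-u_0)=0$. Let $z_0\in F$ attain this minimum.

Since $\zeta_0\cdot T\ne0$, formula (2) gives the Bolker condition for a cone with vertex $u_0$ conormal to $(z_0,\zeta_0)$. The quoted theorem gives $z_0\notin F$, a contradiction. ∎

## 7. Proof of Theorem 4

We adapt Boman's idea [1] of using oscillating layers and correcting the weight by a multiple of $f$. Goncharov and Novikov [4] gave an example for hyperplanes in dimension $n\ge3$ with a weight that is smooth almost everywhere. To get smoothness everywhere, we cycle the direction of oscillation and cut each layer off where that direction is nearly normal to it.

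After a similarity, the closed unit ball $B$ lies in the given ball. Put $t(z)=1-|z|$. Choose real cutoffs $\chi\in C_c^\infty(3/4,5/4)$ with $\chi=1$ on $[7/8,9/8]$, and $b\in C_c^\infty(-0.9,0.9)$ with $b=1$ on $[-0.8,0.8]$. Let $j(k)\in\{1,2,3\}$ be congruent to $k$ modulo $3$. Define
$$f=\sum_{k\ge1}f_k,\qquad f_k(z)=2^{-k^2}\,\chi(2^kt(z))\,b(z_{j(k)})\cos(4^kz_{j(k)}).$$
The terms have disjoint supports. The function $f$ is smooth, nonzero and supported in $B$.

It suffices to construct a positive weight annihilating $f$ for $y$ near each $y_0\in\mathcal M$. A partition of unity in $y$ then gives a global weight.

As before, $\nu$ is the unit normal of the cone. Where $|\nu_j|<1$, the vector field $X_j=(e_j-\nu_j\nu)/(1-\nu_j^2)$ is tangent to the cone and satisfies $X_jz_j=1$. We use the following observation, valid for $y$ in a compact set and all large $k$.

> **(∗)** Suppose that a point of $\mathcal C(y)$ has $t=2^{-k}$, $|z_{j(k)}|\le3/4$ and $|\nu_{j(k)}|\le0.95$. Then $f$ takes both values $\pm2^{-k^2}$ on $\mathcal C(y)$.

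To see this, follow $X_{j(k)}$ from that point for time $2\pi4^{-k}$. Both cutoffs stay equal to $1$, and the cosine runs through a full period.

**Case 1: $\mathcal C(y_0)$ meets the interior of $B$.** Some generator runs from an interior point to a point $z^*\in\partial B$. The normal $\nu$ is constant along it. Each of the inequalities $|z_j^*|\le1/\sqrt2$ and $|\nu_j|\le1/\sqrt2$ fails for at most one $j$. So both hold for some $j\in\{1,2,3\}$. By (∗), applied with large $k\equiv j$, the function $f$ takes both signs on $\mathcal C(y_0)$.

We can therefore choose smooth positive functions $w_\pm$ with $\pm I_1(w_\pm f)(y_0)>0$. For $y$ near $y_0$, the weight
$$\kappa(y,z)=I_1(w_+f)(y)\,w_-(z)-I_1(w_-f)(y)\,w_+(z)$$
is positive and annihilates $f$.

**Case 2: $\mathcal C(y_0)$ misses the interior of $B$.** This cone is tangent to $\partial B$ wherever it touches $B$. By compactness, for $y$ near $y_0$ every point of $\mathcal C(y)\cap B$ satisfies $\min_\pm|\nu\pm z|<0.05$. Hence $|\nu_{j(k)}|\le0.95$ on $\mathcal C(y)\cap\operatorname{supp}f_k$.

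The depth $D(y)=\max\{0,1-\operatorname{dist}(0,\mathcal C(y))\}$ is continuous and vanishes at $y_0$. When $D(y)>0$, define the integer $m$ by $2^{-m}\le D(y)<2^{1-m}$. Only layers with $k\ge m-1$ meet the cone. We claim that, for all multi-indices $a$ and all $L$,
$$|\partial_y^aI_1f|\le C_{a,L}\,2^{-m^2-Lm},\qquad|\partial_z^af|\le C_a2^{-m^2+C_am}\ \text{ on }\mathcal C(y),\tag{18}$$
$$|\partial_y^aI_1(f^2)|\le C_a2^{-2m^2+C_am},\qquad I_1(f^2)\ge c\,2^{-2m^2-Cm}.\tag{19}$$

A $y$-derivative of $I_1g$ of order $|a|$ is a sum of integrals over $\mathcal C(y)$ of derivatives of $g$ of order at most $|a|$, with smooth coefficients. Each derivative of $f_k$ costs at most a factor $C4^k$. This gives the second and third bounds.

For the first bound, integrate by parts along $X_{j(k)}$ in the $k$-th term. The frequency is $4^k$, while each derivative of the cutoffs costs $C2^k$. So each integration gains a factor $C2^{-k}$. Then sum over $k\ge m-1$.

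For the last bound, let $z^*$ be a point of the cone nearest to $0$. Choose $j\le3$ with $|z^*_j|\le1/\sqrt2$, and choose $k\in\{m,m+1,m+2\}$ with $j(k)=j$. The generator through $z^*$ reaches $\partial B$ within distance $\sqrt{2D}$. For small $D$, it therefore contains a point to which (∗) applies. Hence $|f|\ge2^{-k^2-1}$ on a disc of radius $c4^{-k}$ in the cone. This proves the claim.

Let $Z=\{(y,z):z\in\mathcal C(y)\cap M\}$, with $y$ near $y_0$. On $Z$ define
$$g(y,z)=\frac{f(z)\,I_1f(y)}{I_1(f^2)(y)}\quad\text{if }D(y)>0,\qquad g(y,z)=0\quad\text{if }D(y)=0.$$
In every derivative of $g$, the factors $2^{\pm m^2}$ from (18) and (19) cancel. So every derivative is $O(D^L)$ for every $L$. Thus $g$ is smooth on $Z$, and $|g|<1/2$ for $y$ close to $y_0$.

Since $Z$ is a closed embedded hypersurface, $\log(1-g)$ extends smoothly to all $(y,z)$ with $y$ near $y_0$ and $z\in M$. Exponentiating gives a positive weight $\kappa$ equal to $1-g$ on $Z$. If $D>0$, then $I_\kappa f=I_1f-I_1f=0$. If $D=0$, then $f$ vanishes on the cone. This completes Case 2.

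Finally, apply the construction in any finite number of disjoint closed balls. Glue the resulting weights by a partition of unity in $z$ whose $i$-th member equals $1$ on the $i$-th ball. The glued weight is positive and annihilates all the corresponding functions, which are linearly independent. ∎
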